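# ALTERNATING FORMS AND KRONECKER'S THEOREM

Claude

*Autonomous unpublished manuscript*

## Contents

Introduction
§1 Rational hulls
§2 The orbit closure (1)
§3 The orbit closure (2)
§4 Hyperplanes in dimension seven
§5 Values of alternating forms

## Introduction

We study a real alternating form $x$ of degree $d$ on $\mathbb R^N$ in three cases:

(1) $d=3$, $N=6$,
(2) $d=3$, $N=7$,
(3) $d=2$, $N=2n$.

In each case $\mathrm{GL}(N,\mathbb C)$ has a Zariski open orbit on the complex forms, and $x$ is *semistable* if it lies in this orbit. Let $H_x$ be the stabilizer of $x$ in $\mathrm{SL}(N,\mathbb R)$. We write $\mathrm{vol}$ for the standard volume form and $\iota_v$ for contraction with $v$. A vector or tensor is *irrational* if it is not a real multiple of a rational one.

Witte, Yukie and Zierau [12] call a semistable form *sufficiently irrational* under the following conditions.

(1) Over $\mathbb C$, $x$ is a sum of two decomposable forms, which determine an unordered pair $\mathrm{Gr}(x)$ of 3-dimensional spaces of covectors. This pair must not be defined over $\mathbb Q$. If the two spaces are real, neither may be rational.
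(2) The quadratic form given by $Q_x(v)\,\mathrm{vol}=\iota_vx\wedge\iota_vx\wedge x$ must be irrational.
(3) The form $x$ must be irrational.

We give a new proof of their main result, Theorem (6.15) of [12].

**Theorem (5.1)** *Let $x$ be semistable and sufficiently irrational, and let $H_x$ have positive real rank. Given $\epsilon>0$ and real numbers $y_{i_1\cdots i_d}$, there is a basis $u_1,\dots,u_N$ of $\mathbb Z^N$ such that*
$$|y_{i_1\cdots i_d}-x(u_{i_1},\dots,u_{i_d})|<\epsilon\qquad(1\le i_1<\dots<i_d\le N-1).$$

The proof in [12] uses Ratner's orbit closure theorem [9], Shah's description of the groups that occur in it [11], and a classification of the groups between $H_x$ and $\mathrm{SL}(N,\mathbb R)$. The later treatments of irrational symplectic forms by Entov–Verbitsky [5, §9] and Han [6] also rest on Ratner's theorem.

We use none of these tools. We choose one rational hyperplane and change basis only inside it. The density statements that arise follow from Kronecker's theorem, so cases (1) and (3) become elementary. In case (2) the restricted form has one invariant, which is a quadratic function of the equation of the hyperplane. To prescribe this single number we use the ordinary Oppenheim conjecture for primitive vectors in three variables. This theorem of Dani and Margulis predates Ratner's and has an elementary proof [3]. Some input of this kind is unavoidable, since case (2) implies the same statement in signature $(3,4)$; see Remark (5.2). The only other results we quote are the classical descriptions of the open orbits of trilinear forms [7], [10].

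Cases (1) and (3) need only §§1,2 and the linear algebra at the start of §3.

## §1 Rational hulls

Vectors are columns and covectors are rows. Spaces of tensors, and their rational subspaces and quotients, carry the obvious rational structures.

The *hull* $\langle a\rangle$ of a vector or subspace $a$ is the smallest rational subspace containing it. If $a=\sum c_ja_j$, with the $a_j$ rational and the real numbers $c_j$ independent over $\mathbb Q$, then $\langle a\rangle$ is spanned by the $a_j$. We use three immediate facts. A vector $a$ is irrational if and only if $\dim\langle a\rangle\ge2$. A rational linear map $f$ satisfies $f\langle a\rangle=\langle fa\rangle$. For a covector $\theta$, the common kernel of $\langle\theta\rangle$ is the largest rational subspace of $\ker\theta$.

**Theorem (1.1)** (Kronecker) *For a subspace $E\subset\mathbb R^N$, the closure of $E+\mathbb Z^N$ is $\langle E\rangle+\mathbb Z^N$.*

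Recall also that the identity component $D$ of a closed subgroup $C\subset\mathbb R^N$ is a subspace, and that $C/D$ is discrete and free abelian. For both facts see [1].

**Lemma (1.2)** *Let $a=(a_1,\dots,a_N)$ be a tuple in a finite-dimensional real vector space, and let $D$ be the identity component of the closure of $\sum\mathbb Za_i$. Then the closure of $a\,\mathrm{SL}(N,\mathbb Z)$ contains $a+D^N$.*

*Proof.* First suppose that the $a_i$ generate a dense subgroup of $D$. We use induction on $\dim D$, the case $D=0$ being trivial. If $D\ne0$, then $N>\dim D$. Fix $b_1,\dots,b_{N-1}\in D$ and $\epsilon>0$.

Some integral combination of the $a_i$ is nonzero and shorter than $\epsilon$. Dividing by the greatest common divisor of its coefficients and changing basis, we may assume that it is $a_N$. By induction, applied in $D/\mathbb Ra_N$, an element of $\mathrm{SL}(N-1,\mathbb Z)$ brings each $a_i$ with $i<N$ within $\epsilon$ of the line $b_i+\mathbb Ra_N$. Adding integral multiples of $a_N$ brings it within $2\epsilon$ of $b_i$.

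So the orbit closure contains every $(b_1,\dots,b_{N-1},0)$, and hence every tuple in $D^N$ satisfying a nontrivial rational relation. These tuples are dense. Indeed, any $b\in D^N$ satisfies a relation $bc=0$ with $0\ne c\in\mathbb R^N$, and $bg^{-1}$ satisfies the relation $gc$, which is rational for suitable $g$ near $1$.

In general, the kernel of the map $\mathbb Z^N\to(\sum\mathbb Za_i+D)/D$ is a direct summand. After a change of basis, $a_1,\dots,a_s$ therefore generate $D\cap\sum\mathbb Za_i$, which is dense in $D$. By adding elements of this group to $a_j$ for $j>s$, we can approximate any point of $a_j+D$. Now apply the first case to $a_1,\dots,a_s$. $\square$

**Remark (1.3)** For tuples generating a dense subgroup, this lemma is due to Dani and Raghavan [4, Theorem 3.4]; see also [8, §1].

## §2 The orbit closure (1)

This section concerns bilinear forms in an odd number of variables.

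**Proposition (2.1)** *Let $m$ be odd, and let $\omega$ be an alternating bilinear form on $\mathbb R^m$ whose kernel is the line spanned by an irrational vector. Then the $\mathrm{SL}(m,\mathbb Z)$-orbit of $\omega$ is dense in the space of all alternating bilinear forms.*

*Proof.* Among the forms in the orbit closure whose kernel is a line $\mathbb R\kappa$, choose one for which $R=\langle\kappa\rangle$ has the largest dimension. We may replace $\omega$ by this form. Note that $\dim R\ge2$.

Suppose $R\ne\mathbb R^m$. Since $R$ is not contained in the kernel, there is an integral vector $v\notin R$ such that $\beta=\iota_v\omega$ does not vanish on $R$. Every $\varphi\in\langle\beta\rangle$ vanishes at $v$. So $t_\varphi(w)=w+\varphi(w)v$ has determinant one, and
$$t_\varphi^*\omega=\omega+\varphi\wedge\beta .$$
This form depends only on $\varphi$ modulo $\mathbb R\beta$, and it lies in the orbit when $\varphi$ is integral. By Kronecker's theorem in $\langle\beta\rangle$, it lies in the orbit closure for every $\varphi\in\langle\beta\rangle$. Its kernel is spanned by $\kappa-\varphi(\kappa)v$.

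The common kernel of $\langle\beta\rangle$ is rational and does not contain $R$, so it does not contain $\kappa$. We can therefore choose $\varphi$ with $\varphi(\kappa)$ outside the $\mathbb Q$-span of the coordinates of $\kappa$. Then $\langle\kappa-\varphi(\kappa)v\rangle=R+\mathbb Rv$, contrary to maximality.

Thus $R=\mathbb R^m$, and $\mathbb Z^m$ has dense image in the symplectic space $E=\mathbb R^m/\mathbb R\kappa$. By Lemma (1.2), the images of the oriented bases of $\mathbb Z^m$ are dense in $E^m$. Every skew-symmetric $m\times m$ matrix has rank at most $m-1=\dim E$, and so equals $(\omega(b_i,b_j))$ for some $b\in E^m$. $\square$

## §3 The orbit closure (2)

We turn to trilinear forms in six variables. For such a form $z$, define a matrix $K_z$ and a number $\Delta(z)$ by
$$\xi(K_zv)\,\mathrm{vol}=\xi\wedge\iota_vz\wedge z,\qquad \Delta(z)=\tfrac16\operatorname{tr}K_z^2. \tag{3.1}$$
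Write $e_i$ for the coordinate covectors and $e_{ij},e_{ijk}$ for their wedge products. The following facts are classical; see [7, §2].

The form $z$ is semistable if and only if $\Delta(z)\ne0$. We have $\operatorname{tr}K_z=0$, $K_z^2=\Delta(z)I$ and $\Delta(g^*z)=(\det g)^2\Delta(z)$. A semistable $z$ is the sum of volume forms on the two complex eigenspaces of $K_z$. The sets $\{\Delta>0\}$ and $\{\Delta<0\}$ are the $\mathrm{GL}(6,\mathbb R)$-orbits of
$$e_{123}+e_{456}\quad\text{and}\quad \operatorname{Re}\big((e_1+ie_2)\wedge(e_3+ie_4)\wedge(e_5+ie_6)\big).$$

The first form is fixed by exchanging the two triples of coordinates, and the second by complex conjugation. Both maps have determinant $-1$. Hence each nonzero level set of $\Delta$ is a single $\mathrm{SL}(6,\mathbb R)$-orbit.

For the rest of this section, $K$ is a real $6\times6$ matrix of trace zero whose square is a nonzero scalar.

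**Lemma (3.2)** *If $K'$ is a real matrix of trace zero and $\xi\wedge\xi K\wedge\xi K'=0$ for all covectors $\xi$, then $K'\in\mathbb RK$.*

*Proof.* The identity also holds for complex $\xi$. Let $\alpha,\beta$ be eigencovectors for the two eigenvalues of $K$. Taking $\xi=\alpha\pm\beta$ shows that $\alpha K'$ and $\beta K'$ lie in $\mathbb C\alpha+\mathbb C\beta$. Varying $\beta$ gives $\alpha K'\in\mathbb C\alpha$, and likewise $\beta K'\in\mathbb C\beta$. So $K'$ is scalar on each eigenspace, and the two scalars have sum zero. $\square$

Put $G=\mathrm{SL}(6,\mathbb R)$ and $\Gamma=\mathrm{SL}(6,\mathbb Z)$. The algebra $A=\mathbb R[K]$ is $\mathbb C$ or $\mathbb R\times\mathbb R$, and $\mathbb R^6\cong A^3$. Let $H\cong\mathrm{SL}(3,A)$ consist of the elements of $G$ that commute with $K$ and have determinant one on each complex eigenspace. It is transitive on the covectors $\xi$ with $\xi\wedge\xi K\ne0$. Put $Y=\overline{\Gamma H}$, so that $\Gamma YH=Y$.

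For a rational covector $\xi$ with $\xi\wedge\xi K\neq0$, put
$$P=\ker\xi,\qquad M=P\cap\ker\xi K,$$
and let $M_0$ be the largest rational subspace of $M$. The space $M$ is the kernel of the surjective $A$-linear map $w\mapsto\xi(Kw)I+\xi(w)K\in A$. So it is a direct summand isomorphic to $A^2$.

After scaling $\xi$ and conjugating by $\Gamma$, we may take $\xi=e_6$ and $P=\mathbb R^5$. The stabilizer $G_\xi$ then consists of the matrices
$$(g,b)=\begin{pmatrix}g&b\\0&1\end{pmatrix},\qquad g\in\mathrm{SL}(P),\ b\in P.$$

**Lemma (3.3)** *If $g\in\mathrm{SL}(P)$ is the identity on $M_0$, then $(g,b)\in Y$ for some $b$.*

*Proof.* Apply Lemma (1.2) to the five coordinate functions on $P$, restricted to $M$. By Kronecker's theorem, $D$ is the annihilator of $M_0$ in $M^*$. We obtain $\gamma_i\in\mathrm{SL}(5,\mathbb Z)$ with $\gamma_i|_M\to g|_M$. Choose $g_i\to g$ in $\mathrm{SL}(P)$ with $g_i|_M=\gamma_i|_M$.

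The map $\gamma_i^{-1}g_i$ has determinant one and fixes the hyperplane $M\subset P$ pointwise. So, for some $a_i\in M$, it is the restriction to $P$ of
$$h_i(w)=w+\xi(Kw)a_i+\xi(w)Ka_i .$$
This map is unipotent, commutes with $K$ and fixes $\xi$. Hence $(\gamma_i,0)h_i=(g_i,b_i)\in\Gamma H$. Multiplying on the left by $(1,c_i)$ with suitable $c_i\in\mathbb Z^5$, we may assume $b_i\in[0,1]^5$. Now pass to a convergent subsequence. $\square$

**Definition (3.4)** *The matrix $K$ is good if there are a rational covector $\xi$ and a covector $\eta\in\langle\xi K\rangle$ such that $\xi,\xi K,\eta,\eta K$ are linearly independent.*

**Proposition (3.5)** *If $K$ is good, then $Y=G$.*

*Proof.* We may replace $K$ by $\tilde gK\tilde g^{-1}$ for any $\tilde g\in Y$, because $\Gamma\tilde gH\subset Y$. We may also replace $K$ by ${}^tK$, by applying the automorphism $g\mapsto{}^tg^{-1}$ of $G$.

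*Step 1. We may assume that $M_0=\mathbb Rv$, where $v$ is not an eigenvector of $K$.*

Take $\xi,\eta$ as in Definition (3.4). The space $M_1=M\cap\ker\eta$ has dimension three, contains $M_0$, and is not $K$-invariant. Choose $g\in\mathrm{SL}(P)$, equal to the identity on $M_0$, such that $gM_1$ is rational. There is then a vector $v\in M_1$ with $gv$ rational and $Kv\notin M_1$. We have $Kv\in M\subset P$, and $M_1$ has codimension two in $P$. So we can modify $g$, without changing it on $M_1$, to arrange that $\langle gKv\rangle=P$.

Extend $g$ to $\tilde g\in Y$ by Lemma (3.3), and replace $K,v$ by $\tilde gK\tilde g^{-1},gv$. Now $v\in P$ is rational, $\langle Kv\rangle=P=\ker\xi$, and still $\xi\wedge\xi K\neq0$.

Finally replace $(K,\xi,v)$ by $({}^tK,{}^tv,{}^t\xi)$. Then $\langle\xi K\rangle$ is the annihilator of $v$ and contains $\xi$, and $v$ is not an eigenvector. Since $\xi K$ is irrational, $\xi\wedge\xi K\ne0$. For these new data, $M_0=\mathbb Rv$. We normalize again so that $\xi=e_6$, and take $v$ primitive.

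Call $g\in\mathrm{SL}(P)$ *admissible* if $gM$ is rational and no nonzero proper rational subspace of $gM$ is invariant under $gKg^{-1}$. Admissible elements are dense. To see this, first perturb $g$ to make $gM$ rational. Then compose it with an element $s\in\mathrm{SL}(gM)$ near $1$, extended by the identity on a complement. Since $K|_M$ is not scalar, each of the countably many rational subspaces excludes only a proper algebraic set of $s$.

*Step 2. If $g$ is admissible, then $(g,b)\in Y$ for some $b$.*

Choose $\gamma\in\mathrm{SL}(5,\mathbb Z)$ with $\gamma v\in gM$. By admissibility, $g^{-1}\gamma v$ is not an eigenvector of $K$. The group $\mathrm{SL}(2,A)$ is transitive on the nonzero vectors of $M$ that are not eigenvectors. So there is $h\in H\cap G_\xi$ with $hv=g^{-1}\gamma v$. The map $\gamma^{-1}gh|_P$ fixes $v$, and by Lemma (3.3) it extends to an element of $Y\cap G_\xi$. Multiply this element by $(\gamma,0)$ on the left and by $h^{-1}$ on the right.

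*Step 3. If $g$ is admissible and $\tilde g=(g,b)\in Y$, then $(g,b+a)\in Y$ for all $a\in gM$.*

Put $K'=\tilde gK\tilde g^{-1}$ and $M'=gM$. Regard $L=\mathrm{Hom}(\mathbb R^6/M',M')$ as a rational space of $6\times6$ matrices. The product of any two of its elements is zero. The subspace
$$L_0=\{K'X+XK'\mid X\in L\}$$
commutes with $K'$, so $1+L_0\subset\tilde gH\tilde g^{-1}$.

If $\langle L_0\rangle\ne L$, there is a nonzero rational linear map $f:M'\to\mathbb R^6/M'$ with $\operatorname{tr}\big(f(K'X+XK')\big)=0$ for all $X\in L$. This means $fK'=-K'f$. So $\ker f$ is a proper rational $K'$-invariant subspace of $M'$. It is nonzero because $\dim M'=4>2$, which contradicts admissibility.

Hence $\langle L_0\rangle=L$. By Kronecker's theorem, $1+L$ lies in the closure of $\Gamma(1+L_0)$, and so $(1+L)\tilde g\subset Y$. In particular $(1+a\xi)\tilde g=(g,b+a)\in Y$.

*Step 4. Conclusion.*

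For each admissible $g$ we have found $b\in[0,1]^5$ such that
$$(g,b+ga+c)\in Y\qquad\text{for all }a\in M,\ c\in\mathbb Z^5.$$
By compactness, such a $b$ exists for every $g\in\mathrm{SL}(P)$. If the hyperplane $gM\subset P$ is not rational, then $gM+\mathbb Z^5$ is dense in $P$, so $Y$ contains every $(g,b')$. These $g$ are dense too, and therefore $G_\xi\subset Y$. Thus $Y$ contains $G_\xi H=\{s\in G\mid\xi s\in\xi H\}$, which is dense because $\xi H$ is dense in the space of covectors. $\square$

For $K=K_z$ the group $H$ fixes $z$. This gives the following.

**Corollary (3.6)** *If $\Delta(z)\ne0$ and $K_z$ is good, then the $\mathrm{SL}(6,\mathbb Z)$-orbit of $z$ is dense in $\{\Delta=\Delta(z)\}$.*

## §4 Hyperplanes in dimension seven

Let $x$ be a semistable trilinear form on $\mathbb R^7$. We look for hyperplanes to which Corollary (3.6) applies.

By [10, pp. 83–87], $x$ is equivalent over $\mathbb C$ to
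$$w=e_{234}+e_{567}+e_{125}+e_{136}+e_{147},$$
the form $Q_x$ is nondegenerate, and the identity component of the complex stabilizer of $x$ is a group of type $G_2$ acting irreducibly on $\mathbb C^7$.

Define an alternating product of covectors by
$$(\xi\times\lambda)(v)\,\mathrm{vol}=\xi\wedge\iota_vx\wedge x\wedge\lambda .$$
For $\lambda\ne0$, let $x_\lambda$ be the restriction of $x$ to $\ker\lambda$. Give $\ker\lambda$ the volume form determined by $\mathrm{vol}=\mathrm{vol}_\lambda\wedge\lambda$. If $\lambda$ is a primitive integral covector, then a suitably oriented basis of $\mathbb Z^7\cap\ker\lambda$ identifies $\ker\lambda$ with $\mathbb R^6$ and $\mathrm{vol}_\lambda$ with the standard volume form.

By (3.1), the map $\xi\mapsto\xi\times\lambda$ induces $\xi\mapsto\xi K_{x_\lambda}$ on the covectors modulo $\lambda$. So this map has trace zero, and
$$q(\lambda):=\tfrac16\operatorname{tr}\big(\xi\mapsto(\xi\times\lambda)\times\lambda\big)=\Delta(x_\lambda),\qquad (\xi\times\lambda)\times\lambda\equiv q(\lambda)\xi \pmod\lambda . \tag{4.1}$$

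The quadratic form $q$ is invariant under $G_2$. It is nonzero, since the restriction of $w$ to $\ker e_1$ is semistable. By Schur's lemma, $q$ is a nonzero multiple of the form dual to $Q_x$. So $q$ is nondegenerate, and it is irrational, or indefinite, exactly when $Q_x$ is.

**Proposition (4.2)** *If $q$ is irrational, there is a nonzero homogeneous polynomial $p$ such that, for every primitive $\lambda$ with $p(\lambda)\ne0$, we have $q(\lambda)\ne0$ and $K_{x_\lambda}$ is good.*

*Proof.* The product $\times$ is irrational, since otherwise $q$ would be a multiple of a rational form. Choose an alternating product $*$ in the hull of $\times$ that is not a multiple of $\times$. For rational $\xi,\lambda$ we have $\xi*\lambda\in\langle\xi\times\lambda\rangle$. All the maps $\xi\mapsto\xi*\lambda$ have trace zero, as this is a rational linear condition on the product. Put
$$F(\lambda,\xi)=\lambda\wedge\xi\wedge(\xi\times\lambda)\wedge\eta\wedge(\eta\times\lambda),\qquad\eta=\xi*\lambda .$$
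If $F$ is not identically zero, fix a rational $\xi$ with $F(\cdot,\xi)\neq0$, and let $p$ be $q$ times a nonzero coordinate of $F(\cdot,\xi)$. When $p(\lambda)\ne0$, the restrictions of $\xi$ and $\eta$ to $\ker\lambda$ satisfy Definition (3.4). It remains to rule out $F=0$.

Suppose $F=0$. Call $(\lambda,\xi)$ *generic* if $q(\lambda)q(\xi)\ne0$, the form $q$ is nondegenerate on $\Pi=\mathrm{span}(\lambda,\xi)$, and $B=\mathrm{span}(\lambda,\xi,\xi\times\lambda)$ has dimension three. These are nonempty Zariski open conditions, the last because $K_{x_\lambda}$ is not scalar when $q(\lambda)\neq0$. Fix a generic pair. By (4.1), $B$ is stable under multiplication by $\lambda$ and by $\xi$, and hence by every $\mu\in\Pi$.

For $0\ne\mu\in\Pi$, choose $\mu'$ with $\mu\wedge\mu'=\lambda\wedge\xi$. Then $\mu'\times\mu=\xi\times\lambda$ and $\mu'*\mu=\eta$. So $F(\mu,\mu')=0$ says that $\eta$ and $\eta\times\mu$ are dependent modulo $B$. If $\eta\notin B$, then $\eta\times\mu\equiv c(\mu)\eta\pmod B$ for a linear form $c$ on $\Pi$. Now (4.1) gives $q|_\Pi=c^2$, which is degenerate. Hence $\eta\in B$, and by continuity
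$$\lambda\wedge\xi\wedge(\xi\times\lambda)\wedge(\xi*\lambda)=0\qquad\text{for all }\lambda,\xi .$$

By Lemma (3.2), whenever $q(\lambda)\ne0$ there is a number $f(\lambda)$ with $\xi*\lambda\equiv f(\lambda)\,\xi\times\lambda\pmod\lambda$ for all $\xi$. For a generic pair, antisymmetry also gives $\xi*\lambda\equiv f(\xi)\,\xi\times\lambda\pmod\xi$. Since $\dim B=3$, it follows that $f(\lambda)=f(\xi)$ and $\xi*\lambda=f(\lambda)\,\xi\times\lambda$. Fixing $\xi$, we see that $f$ is constant on a dense open set. So $*$ is a multiple of $\times$, a contradiction. $\square$

We use the next theorem only once.

**Theorem (4.3)** (Dani–Margulis [2], [3]) *The values of a nondegenerate, indefinite, irrational quadratic form on $\mathbb R^3$ at primitive integral vectors are dense in $\mathbb R$.*

**Corollary (4.4)** *Let $q$ be a nondegenerate, indefinite, irrational quadratic form in seven variables, and let $p$ be a nonzero homogeneous polynomial. Then the values $q(\lambda)$, for $\lambda$ primitive with $p(\lambda)\ne0$, are dense in $\mathbb R$.*

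*Proof.* It is enough to find a value in a given bounded open interval $J$ not containing $0$. So we may remove all factors $q$ from $p$. There is then a real $a\neq0$ with $q(a)=0$ and $p(a)\ne0$. Indeed, in suitable real coordinates $q=\lambda_1^2-r$ and $p\equiv p_1\lambda_1+p_0\pmod q$, where $r,p_0,p_1$ do not involve $\lambda_1$. If there were no such $a$, then $p_0$ and $p_1$ would vanish on the nonempty open set $\{r>0\}$, and $q$ would divide $p$.

The space $a^\perp/\mathbb Ra$ is nondegenerate of dimension five, so $a^\perp$ contains a definite plane $\Pi$. On $T=\Pi+\mathbb Ra$, the form $q$ vanishes only along $\mathbb Ra$. Thus $p$ and $q$ have no common zero on the unit sphere of $T$, and this remains true under small perturbations of $T$.

Move $a$ slightly inside $\Pi^\perp$ so that $q|_T$ becomes nondegenerate and indefinite. Next choose $q'\in\langle q\rangle$ independent of $q$. Independence of $q|_T$ and $q'|_T$ is a nonempty Zariski open condition on $T$. So a further small perturbation makes $T$ rational and $q|_T$ irrational.

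By compactness, $|q(\lambda)|\ge c\|\lambda\|^2$ on $T\cap\{p=0\}$ for some $c>0$. Hence only finitely many integral $\lambda\in T$ satisfy $p(\lambda)=0$ and $q(\lambda)\in J$. Theorem (4.3) gives infinitely many primitive $\lambda\in T$ with $q(\lambda)\in J$. $\square$

## §5 Values of alternating forms

We can now prove the theorem stated in the introduction.

**Theorem (5.1)** *Let $x$ be semistable and sufficiently irrational, and let $H_x$ have positive real rank. Given $\epsilon>0$ and real numbers $y_{i_1\cdots i_d}$, there is a basis $u_1,\dots,u_N$ of $\mathbb Z^N$ such that*
$$|y_{i_1\cdots i_d}-x(u_{i_1},\dots,u_{i_d})|<\epsilon\qquad(1\le i_1<\dots<i_d\le N-1).$$

*Proof.* If $P$ is a rational hyperplane, every basis of $P\cap\mathbb Z^N$ extends to a basis of $\mathbb Z^N$. So it suffices to find $P$ such that the $\mathrm{SL}(N-1,\mathbb Z)$-orbit of $x|_P$ meets the $\epsilon$-neighborhood of $y$.

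*Case (1).* The pair $\mathrm{Gr}(x)$ consists of the eigenspaces of $K=K_x$ on covectors. If $K$ were a multiple of a rational matrix, this pair would be defined over $\mathbb Q$. So $K$ is irrational. Choose $K'\in\langle K\rangle\setminus\mathbb RK$, which has trace zero. By Lemma (3.2), there is a primitive $\xi$ with $\xi\wedge\xi K\wedge\xi K'\ne0$. We may assume $\xi=e_6$.

Put $P=\mathbb R^5$, $z=x|_P$ and $\theta=\xi K|_P$. The hull of $\theta$ contains the independent covectors $\theta$ and $\xi K'|_P$, so $\theta$ is irrational. By (3.1),
$$\iota_vz\wedge z=\pm\theta(v)\,\mathrm{vol}\qquad(v\in P).$$

The formula $\omega(\alpha,\beta)\,\mathrm{vol}=\alpha\wedge\beta\wedge z$ identifies alternating trilinear forms on $P$ with alternating bilinear forms on $P^*$, equivariantly for $\mathrm{SL}(P)$. If $\omega$ had rank at most two, $z$ would be decomposable and $\theta$ would vanish. So $\omega$ has rank four, and $z=e_5\wedge(e_{12}+e_{34})$ in suitable real coordinates. In these coordinates, both $\ker\omega$ and $\mathbb R\theta$ equal $\mathbb Re_5$. Thus $\ker\omega=\mathbb R\theta$, and the orbit of $z$ is dense by Proposition (2.1).

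*Case (2).* The group $H_x$ is noncompact and preserves $Q_x$, so $Q_x$ is indefinite. Hence the form $q$ of §4 is indefinite and irrational. Since $\Delta$ is a nonconstant polynomial, its values on the $\epsilon$-neighborhood of $y$ include an open interval $J$. By Proposition (4.2) and Corollary (4.4), there is a primitive $\lambda$ such that $K_{x_\lambda}$ is good and
$$\Delta(x_\lambda)=q(\lambda)\in J\setminus\{0\}.$$
By Corollary (3.6), the orbit of $x_\lambda$ is dense in a level set of $\Delta$ that meets the neighborhood. Take $P=\ker\lambda$.

*Case (3).* Let $S$ be the inverse of the map $v\mapsto\iota_vx$. It is irrational, so we can choose $S'\in\langle S\rangle\setminus\mathbb RS$. Since $S^{-1}S'$ is not scalar, there is a primitive covector $\xi$ for which $S(\xi)$ and $S'(\xi)$ are independent. Both lie in $\langle S(\xi)\rangle$, so $S(\xi)$ is irrational. It spans the kernel of the restriction of $x$ to $P=\ker\xi$. By Proposition (2.1), the orbit of this restriction is dense. $\square$

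**Remark (5.2)** In case (1) we used only that $\mathrm{Gr}(x)$ is not defined over $\mathbb Q$. The further condition in [12] on the two individual subspaces is not needed.

In case (2), a result of Oppenheim type cannot be avoided. The form $Q_w$ has signature $(3,4)$ up to sign, so every quadratic form of this signature is a multiple of the form $q$ attached to some $x$. If it is irrational, Theorem (5.1) applies to $x$. The identity $q(\lambda)=\Delta(x_\lambda)$ then shows that its values at primitive vectors are dense.
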